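\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\lp{\ell^p_E(X)}
\def\Blp{\mathfrak{B}(\ell^p_E(X))}
\def\Roe{\mathrm{Roe}(X,B)}
\def\K{\mathcal{K}(X,B)}
\def\VLinf{\mathrm{VL}_\infty(X)}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\dist{\mathrm{dist}}

\begin{document}

\title{Quasi-Locality, Property A and Random Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-local operators, $\ell^p$-Roe-like algebras, Property A, random subsets}

\begin{abstract}
Let $X$ be a metric space of bounded geometry and $E$ a Banach space. \v{S}pakula and Zhang characterised the $\ell^p$-Roe-like algebras on $\ell^p(X;E)$ by quasi-locality, for every $X$ if $p\in\{0,1,\infty\}$, and for $X$ with Property A if $1<p<\infty$. We give a short, self-contained proof of their theorem in full. The main observation is that, under Property A, every operator $b$ agrees outside a band with an average of corners $\chi_Ub\chi_V$, where $U$ and $V$ are far apart, up to two diagonal factors of universally bounded norm. The theorem then follows from the triangle inequality.
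\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 46H35, 47L10, 51F30.

\section{Introduction}

A Roe algebra records the large scale geometry of a metric space in an algebra of operators. Such algebras receive the higher indices of elliptic operators on open manifolds \cite{Roe88,Roe96}, and their elements are the band-dominated operators of single operator theory. They are defined as norm closures, so it is useful to have a membership test that does not ask for approximants.

To describe the test, regard an operator $b$ on $\ell^2(X)$ as a matrix indexed by a metric space $X$ of bounded geometry. Let $q_R(b)$ be the supremum of the norms of the \emph{corners} $\chi_Ub\chi_V$, where each point of $U$ is more than $R$ away from each point of $V$. The operator has \emph{finite propagation} if $q_R(b)=0$ for some $R$, and is \emph{quasi-local} if $q_R(b)\to0$ as $R\to\infty$. Norm limits of finite propagation operators form the uniform Roe algebra, and they are clearly quasi-local. The problem is the converse.

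The converse was proved for $\mathbb Z^N$ by Lange and Rabinovich \cite{LR}, in a setting of polynomial growth by Engel \cite{En}, and under straight finite decomposition complexity by \v{S}pakula and Tikuisis \cite{ST}. The last result was extended to $1\le p<\infty$ by Li, Wang and Zhang \cite{LWZ}. \v{S}pakula and Zhang \cite{SZ} then proved it for all $\ell^p$-Roe-like algebras, assuming Yu's Property A \cite{Yu} for $1<p<\infty$ and nothing for $p\in\{0,1,\infty\}$. For $p=2$, Ozawa \cite{Oz} showed that the converse can fail, and Fu, Li and Zhang \cite{FLZ} recently showed that it holds only under Property A.

The proof in \cite{SZ} for $1<p<\infty$ combines metric sparsification, a block cutdown estimate from \cite{LWZ,ST}, and a norm localisation lemma for operators with small commutators. The simplest proof we know of is due to Ozawa \cite[Theorem 5]{Oz}, and is written for $\ell^2(X)$. It applies Property A at two scales. It forms a Rademacher sum from a partition of unity, truncates the sum using a fourth moment bound, and smooths it. It concludes with a commutator estimate and an operator Cauchy--Schwarz inequality.

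Here we reprove the whole theorem of \cite{SZ} (Theorem \ref{thm:main}) by a more direct route. Given $R$, one application of Property A yields random sets $U$ and $V$, always more than $R$ apart. The functions $u(x)=\PP(x\in U)$ and $v(y)=\PP(y\in V)$ are bounded below by universal constants, and the events $x\in U$ and $y\in V$ are independent once $d(x,y)$ is large. By independence,
\begin{equation}\label{eq:idea}
b-u^{-1}\,\EE\big(\chi_Ub\chi_V\big)\,v^{-1}
\end{equation}
has finite propagation, and the term subtracted from $b$ has norm at most $12\,q_R(b)$. That is the entire argument. It involves no commutators, norm localisation or duality, and it is the same for every $p\in(1,\infty)$ and every coefficient space.

Several ingredients have earlier sources. Averaging over random multiplication operators was brought to this problem in \cite{Oz}, which is the closest earlier work. Formula \eqref{eq:idea} is a coarse version of the classical decoupling identity, by which a matrix with zero diagonal is four times the average of its corners $\chi_Ub\chi_{X\setminus U}$ (see e.g.~\cite{BT}). Rounding probability vectors with shared random thresholds or exponential clocks is a familiar device in approximation algorithms \cite{BNS,KT}, and Property A is known to be related to random decompositions \cite{ET}. The equivalence of the first three conditions in Theorem \ref{thm:main} follows the ideas of \cite{LWZ,ST}, and our treatment of $p\in\{0,1,\infty\}$ is that of \cite{SZ} with sharp cutoffs. All of these steps are proved below. Our contribution is the argument in Section \ref{sec:mid}.

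Section \ref{sec:prelim} fixes the setting. Section \ref{sec:main} states the theorem and proves the implications that hold for all $X$ and $p$. The remaining implication is proved in Section \ref{sec:end} for $p\in\{0,1,\infty\}$ and in Section \ref{sec:mid} for $p\in(1,\infty)$. Section \ref{sec:app} records two quantitative consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We fix a complex Banach space $E$, an exponent $p\in\{0\}\cup[1,\infty]$, and a metric space $(X,d)$ of \emph{bounded geometry}. This means that $N_R:=\sup_x\sharp B(x,R)$ is finite for every $R$, where $B(x,R)$ is the closed ball. In particular $X$ is countable and discrete, so $C_b(X)=\ell^\infty(X)$ and $C_0(X)=c_0(X)$.

Sets $U,V\subseteq X$ are \emph{$R$-separated} if $d(x,y)>R$ for all $x\in U$ and $y\in V$. The letters $F$ and $G$ denote finite subsets of $X$, and limits in $F$ or $G$ are taken along inclusion.

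\subsection{Vector valued $\ell^p$-spaces and block cutdowns}
Put $\lp=\ell^p(X;E)$ for $p\ge1$, and $\ell^0_E(X)=c_0(X;E)$. Bounded functions act on these spaces by multiplication. We write $\chi_U$ for the characteristic function of $U$, abbreviate $\chi_{\{x\}}$ to $\chi_x$, and call $a_{xy}=\chi_xa\chi_y$ the \emph{entries} of an operator $a\in\Blp$. The following facts are immediate from the definitions of the norms.
\begin{enumerate}[(N1)]
\item $\|a\|=\sup_F\|\chi_Fa\|$. If $p\ne\infty$, then $\chi_F\to\mathrm{Id}$ strongly, so $\|a\|=\sup_F\|\chi_Fa\chi_F\|$.
\item $\|a\|=\sup_x\|\chi_xa\|$ if $p\in\{0,\infty\}$, and $\|a\|=\sup_y\|a\chi_y\|$ if $p=1$.
\item If $U_1,\dots,U_n$ are pairwise disjoint and so are $V_1,\dots,V_n$, then $\|\sum_j\chi_{U_j}a\chi_{V_j}\|\le\|a\|$.
\end{enumerate}
A \emph{block cutdown} of $a$ is an operator $\sum_je_jae_j$, where the functions $e_j\colon X\to[0,1]$ have pairwise disjoint supports. The sum is evaluated pointwise: for each vector $\xi$ and each point $x$, at most one term $(e_jae_j\xi)(x)$ is non-zero.

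\subsection{$\ell^p$-Roe-like algebras}
For $a\in\Blp$ and $R>0$ set
\[
q_R(a)=\sup\{\|\chi_Ua\chi_V\|: U,V\subseteq X\text{ are $R$-separated}\}.
\]
This is a seminorm in $a$, is at most $\|a\|$, and is non-increasing in $R$. We say that $a$ has \emph{finite propagation} if $q_R(a)=0$ for some $R$, and that $a$ is \emph{quasi-local} if $q_R(a)\to0$ as $R\to\infty$. These are the notions of \cite{SZ}, since a contraction in $C_b(X)$ factors through the characteristic function of its support. If $c$ has finite propagation, then
\begin{equation}\label{eq:easy}
\lim_{R\to\infty}q_R(a)\le\|a-c\|.
\end{equation}

\begin{defn}[\cite{LWZ,ST,SZ}]\label{def:B}
Fix a Banach subalgebra $B\subseteq\Blp$ that satisfies $C_b(X)BC_b(X)=B$ and contains all block cutdowns of its elements. The \emph{$\ell^p$-Roe-like algebra} $\Roe$ is the closure of the set of finite propagation elements of $B$. We write $\K$ for the closure of $C_0(X)BC_0(X)$.
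\end{defn}

Finitely supported functions are dense in $C_0(X)$, so
\begin{equation}\label{eq:K}
\K=\big\{k\in B:\lim_F\|k-\chi_Fk\chi_F\|=0\big\}.
\end{equation}
Thus $\K$ is a closed $C_b(X)$-bimodule, and its elements are quasi-local by \eqref{eq:easy}.

All our approximants are obtained by multiplying the entries of an operator by a scalar kernel supported in a band. A standard colouring argument shows that this operation preserves $B$.

\begin{lem}\label{lem:schur}
Let $b\in B$, and let $m\colon X\times X\to\mathbb C$ be bounded, with $m(x,y)=0$ whenever $d(x,y)>S$. Then there is $b_m\in B$ such that
\[
\chi_xb_m=\chi_x\,b\,m(x,\cdot)\qquad\text{for all }x\in X.
\]
In particular $(b_m)_{xy}=m(x,y)b_{xy}$ and $q_S(b_m)=0$.
\end{lem}

\begin{proof}
Colour the points of $X$ one at a time with $N_{2S}$ colours, so that distinct points within distance $2S$ get different colours. For each colour class $Y$, the balls $B(x,S)$, $x\in Y$, are disjoint. Hence $\theta_Y=\sum_{x\in Y}\chi_{B(x,S)}b\chi_{B(x,S)}$ lies in $B$, and $f_Y=\sum_{x\in Y}m(x,\cdot)$ is a bounded function. The finite sum $b_m=\sum_Y\chi_Y\theta_Yf_Y$ lies in $B$, and for $x\in Y$ we have $\chi_xb_m=\chi_xb\chi_{B(x,S)}f_Y=\chi_xb\,m(x,\cdot)$.
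\end{proof}

\subsection{Property A and partitions of unity}
We use the following standard form of Property A (see \cite[Theorem 1.2.4]{Wi}).

\begin{defn}\label{def:A}
The space $X$ has \emph{Property A} if for all $R,\varepsilon>0$ there are functions $\phi_i\colon X\to[0,1]$, $i\in I$, whose supports have uniformly bounded diameter and finite multiplicity, such that $\sum_i\phi_i=1$ and
\[
\sum_i|\phi_i(x)-\phi_i(y)|<\varepsilon\qquad\text{whenever }d(x,y)\le R.
\]
\end{defn}

Discarding zero functions, we may take $I$ countable. In \cite{SZ} the definition is phrased with $\sum_i\phi_i^p=1$ and variation measured in $\ell^p(I)$. Given such a family, the functions $\phi_i^p$ satisfy Definition \ref{def:A} with $2p\varepsilon$ in place of $\varepsilon$, by H\"older's inequality and $|s^p-t^p|\le p(s^{p-1}+t^{p-1})|s-t|$.

\section{The main theorem}\label{sec:main}

Two classes of functions enter the statement. A bounded sequence $(f_n)$ in $C_b(X)$ is \emph{very Lipschitz} if, for each $L>0$, all but finitely many $f_n$ are $L$-Lipschitz. Modulo null sequences, these form the algebra $\VLinf$. For $f=[(f_n)]\in\VLinf$, the relation $[b,f]=0$ means that $\|[b,f_n]\|\to0$.

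A function $g\in C_b(X)$ is a \emph{Higson function} if, for all $R,\varepsilon>0$, only finitely many pairs $(x,y)$ satisfy both $d(x,y)\le R$ and $|g(x)-g(y)|>\varepsilon$. Since balls are finite, this is the usual definition. These functions form the algebra $C_h(X)$.

\begin{thm}[{\v{S}pakula--Zhang \cite[Theorem 3.3]{SZ}}]\label{thm:main}
Let $X$ have bounded geometry, let $p\in\{0\}\cup[1,\infty]$, and let $B\subseteq\Blp$ be as in Definition \ref{def:B}. For $b\in B$, the first three of the following conditions are equivalent, and they follow from the fourth:
\begin{enumerate}[\upshape(i)]
\item $[b,f]=0$ for every $f\in\VLinf$;
\item $b$ is quasi-local;
\item $[b,g]\in\K$ for every $g\in C_h(X)$;
\item $b\in\Roe$.
\end{enumerate}
All four conditions are equivalent in each of the following cases:
\begin{enumerate}[\upshape(1)]
\item $p\in\{0,1,\infty\}$;
\item $p\in(1,\infty)$ and $X$ has Property A.
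\end{enumerate}
\end{thm}

The implication (iv)$\Rightarrow$(ii) follows from \eqref{eq:easy}. The rest of this section proves that (i), (ii) and (iii) are equivalent. It is not used in Sections \ref{sec:end} and \ref{sec:mid}, which prove (ii)$\Rightarrow$(iv).

\begin{proof}[Proof of {\upshape(ii)$\Rightarrow$(i)} and {\upshape(ii)$\Rightarrow$(iii)}]
We use the level set decomposition of \cite{ST} (see also \cite[Lemma 6]{Oz}). By linearity, it suffices to treat functions with values in $[0,1]$. Given such a function $f$ and $N\in\mathbb N$, let
\[
X_j=\Big\{x:\frac jN\le f(x)<\frac{j+1}N\Big\}\quad(0\le j\le N),\qquad h=\sum_j\frac jN\chi_{X_j}.
\]
Then $\|f-h\|\le1/N$ and $[b,h]=\sum_{j,k}\frac{k-j}N\chi_{X_j}b\chi_{X_k}$. By (N3), the terms with $|j-k|=1$ sum to an operator of norm at most $2\|b\|/N$. Therefore
\begin{equation}\label{eq:level}
\Big\|[b,f]-\sum_{|j-k|\ge2}\frac{k-j}N\chi_{X_j}b\chi_{X_k}\Big\|\le\frac{4\|b\|}N.
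\end{equation}
Note that $|f(x)-f(y)|>1/N$ whenever $x\in X_j$, $y\in X_k$ and $|j-k|\ge2$.

If $f$ is $\frac1{NR}$-Lipschitz, such sets $X_j,X_k$ are $R$-separated. Hence a very Lipschitz sequence satisfies
\[
\limsup_n\|[b,f_n]\|\le4\|b\|/N+(N+1)^2q_R(b).
\]
Letting $R\to\infty$ and then $N\to\infty$ gives (i).

Now let $f$ be a Higson function, let $|j-k|\ge2$, and put $c=\chi_{X_j}b\chi_{X_k}$. Given $R$, choose $F$ such that $F\times F$ contains all pairs in $X_j\times X_k$ at distance at most $R$. Then
\[
c-\chi_Fc\chi_F=\chi_{X_j\setminus F}\,b\,\chi_{X_k}+\chi_{X_j\cap F}\,b\,\chi_{X_k\setminus F}
\]
has norm at most $2q_R(b)$. So $c\in\K$, and letting $N\to\infty$ in \eqref{eq:level} gives (iii).
\end{proof}

\begin{proof}[Proof of {\upshape(i)$\Rightarrow$(ii)} and {\upshape(iii)$\Rightarrow$(ii)}]
We use the identity
\begin{equation}\label{eq:corner}
\chi_U[b,f]\chi_V=\chi_Ub\chi_V\qquad\text{if }f|_U=0\text{ and }f|_V=1.
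\end{equation}
Suppose that (ii) fails, and fix $0<\varepsilon<\inf_Rq_R(b)$. For each $n$, choose $n$-separated sets $U_n,V_n$ with $\|\chi_{U_n}b\chi_{V_n}\|>\varepsilon$, and put
\[
f_n=\max\{0,\,1-d(\cdot,V_n)/n\}.
\]
Then $f_n$ is $\frac1n$-Lipschitz, and $\|[b,f_n]\|>\varepsilon$ by \eqref{eq:corner}. So (i) fails.

Suppose in addition that (iii) holds. We claim that $U_n$ and $V_n$ can be chosen finite and disjoint from any given $F$. Characteristic functions of finite sets are Higson functions, so for every finite $G$ both
\[
\chi_Gb=\chi_Gb\chi_G-\chi_G[b,\chi_G]\quad\text{and}\quad b\chi_G=\chi_Gb+[b,\chi_G]
\]
lie in $\K$. Thus $b'=\chi_{X\setminus F}\,b\,\chi_{X\setminus F}$ differs from $b$ by an element of $\K$, which is quasi-local. Hence $q_n(b')\ge\lim_Rq_R(b')=\lim_Rq_R(b)>\varepsilon$, so we may choose $U_n,V_n\subseteq X\setminus F$. By (N1) we may shrink $U_n$ to a finite set. Then $\chi_{U_n}b\in\K$, so by \eqref{eq:K} we may shrink $V_n$ to a finite set too. This proves the claim.

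Choose the sets inductively, taking for $F$ at stage $n$ the closed $n$-neighbourhood of $\bigcup_{j<n}(U_j\cup V_j)$. Then $U_j$ and $V_n$ are $n$-separated for all $j$ and $n$. So $g=\sup_nf_n$ is $0$ on every $U_n$ and $1$ on every $V_n$. For each $l$, the function $g$ agrees outside a finite set with the $\frac1l$-Lipschitz function $\sup_{n\ge l}f_n$. Hence $g\in C_h(X)$ and $[b,g]\in\K$. As the $U_n$ are pairwise disjoint, \eqref{eq:K} gives $\|\chi_{U_n}[b,g]\|\to0$. But \eqref{eq:corner} gives $\|\chi_{U_n}[b,g]\|>\varepsilon$ for all $n$, a contradiction.
\end{proof}

\section{The case $p\in\{0,1,\infty\}$}\label{sec:end}

For these exponents the norm is computed on single rows or single columns, so truncation to a band suffices.

\begin{proof}[Proof of Theorem \ref{thm:main}(1), {\upshape(ii)$\Rightarrow$(iv)}]
Let $m$ be the characteristic function of $\{(x,y):d(x,y)\le R\}$, and let $b_m\in B$ be given by Lemma \ref{lem:schur}. For all $x,y\in X$,
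\[
\chi_x(b-b_m)=\chi_x\,b\,\chi_{X\setminus B(x,R)}\quad\text{and}\quad(b-b_m)\chi_y=\chi_{X\setminus B(y,R)}\,b\,\chi_y.
\]
Both operators have norm at most $q_R(b)$. By (N2), $\|b-b_m\|\le q_R(b)$, which tends to $0$ as $R\to\infty$.
\end{proof}

\section{The case $p\in(1,\infty)$}\label{sec:mid}

A \emph{random subset} $U$ of $X$ is a map from a probability space to the subsets of $X$ such that $\{x\in U\}$ is an event for each $x$. The first lemma makes \eqref{eq:idea} precise, and the second supplies the random sets.

\begin{lem}\label{lem:average}
Let $p\in(1,\infty)$ and $R,S,\alpha,\beta>0$. Suppose that $U,V$ are random subsets of $X$, defined on the same probability space, such that:
\begin{enumerate}[\upshape(a)]
\item $U$ and $V$ are always $R$-separated;
\item $u(x):=\PP(x\in U)\ge\alpha$ and $v(y):=\PP(y\in V)\ge\beta$ for all $x,y\in X$;
\item the events $\{x\in U\}$ and $\{y\in V\}$ are independent whenever $d(x,y)>S$.
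\end{enumerate}
Then for every $b\in B$ there is $b'\in B$ with $q_S(b')=0$ and $\|b-b'\|\le q_R(b)/(\alpha\beta)$.
\end{lem}

\begin{proof}
The kernel
\[
m(x,y)=1-\frac{\PP(x\in U,\ y\in V)}{u(x)v(y)}
\]
is bounded by (b), and vanishes for $d(x,y)>S$ by (c). Let $b'=b_m$, as in Lemma \ref{lem:schur}. For every finite $F$,
\[
\chi_F(b-b')\chi_F=\sum_{x,y\in F}\frac{\PP(x\in U,\ y\in V)}{u(x)v(y)}\,b_{xy}=u^{-1}\,\EE\big(\chi_{U\cap F}\,b\,\chi_{V\cap F}\big)\,v^{-1}.
\]
The expectation is a finite convex combination of operators, each of norm at most $q_R(b)$ by (a). So $\|\chi_F(b-b')\chi_F\|\le q_R(b)/(\alpha\beta)$, and (N1) completes the proof.
\end{proof}

\begin{lem}\label{lem:random}
If $X$ has Property A, then for every $R>0$ there are $S>0$ and random subsets $U,V$ satisfying {\upshape(a)--(c)} with $\alpha=1-e^{-1}$ and $\beta=e^{-2}$.
\end{lem}

\begin{proof}
Take $(\phi_i)_{i\in I}$ from Definition \ref{def:A} with $\varepsilon=1/N_R$, and let $D$ bound the diameters of the supports. For every $y\in X$,
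\begin{equation}\label{eq:two}
\sum_i\max_{B(y,R)}\phi_i\le\sum_i\phi_i(y)+\sum_{z\in B(y,R)}\sum_i|\phi_i(z)-\phi_i(y)|\le2.
\end{equation}
Let $(t_i)_{i\in I}$ be independent non-negative random variables with $\PP(t_i\ge s)=e^{-s}$ for $s\ge0$. Define
\[
U=\{x:\phi_i(x)>t_i\text{ for some }i\},\qquad V=\{y:B(y,R)\cap U=\emptyset\}.
\]
Then (a) holds by construction.

A non-empty finite set $G$ misses $U$ exactly when $t_i\ge\max_G\phi_i$ for all $i$. This event depends only on the finitely many $t_i$ for which the support of $\phi_i$ meets $G$, and
\[
\PP(G\cap U=\emptyset)=\exp\Big(-\sum_i\max_G\phi_i\Big).
\]
Taking $G=\{x\}$ gives $u(x)=1-e^{-1}$. Taking $G=B(y,R)$ gives $v(y)\ge e^{-2}$, by \eqref{eq:two}. This is (b). Finally, if $d(x,y)>S:=D+R$, then no support meets both $\{x\}$ and $B(y,R)$. The two events in (c) then depend on disjoint sets of the variables $t_i$, so they are independent.
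\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), {\upshape(ii)$\Rightarrow$(iv)}]
We have $e^2/(1-e^{-1})<12$. So for each $R>0$, Lemmas \ref{lem:average} and \ref{lem:random} give $b'\in B$ of finite propagation with $\|b-b'\|\le12\,q_R(b)$. If $b$ is quasi-local, this bound tends to $0$ as $R\to\infty$.
\end{proof}

\section{Applications and a question}\label{sec:app}

\subsection{The distance to a Roe-like algebra}
The estimates in Sections \ref{sec:end} and \ref{sec:mid} hold for every $b\in B$, quasi-local or not. Together with \eqref{eq:easy}, they give the following.

\begin{cor}\label{cor:dist}
Let $b\in B$ and $q_\infty(b)=\lim_Rq_R(b)$. If $p\in\{0,1,\infty\}$, then $\dist(b,\Roe)=q_\infty(b)$. If $p\in(1,\infty)$ and $X$ has Property A, then
\[
q_\infty(b)\le\dist(b,\Roe)\le12\,q_\infty(b).
\]
\end{cor}

For comparison, the bound stated in \cite[Theorem 5]{Oz} for a contraction on $\ell^2(X)$ with $q_R(b)\le\varepsilon$ is $18\,\varepsilon^{1/4}$.

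\subsection{Truncation without Property A}
Lemma \ref{lem:average} applies to any space of bounded geometry, at the price of a constant that depends on $R$. This gives a criterion that weighs decay against growth, in the spirit of \cite{En}.

\begin{cor}
Let $p\in(1,\infty)$ and $b\in B$, and let $b^{(R)}$ be the truncation of $b$ to the band $d(x,y)\le R$. Then
\[
\|b-b^{(R)}\|\le e\,(N_R+1)\,q_R(b).
\]
In particular, $b\in\Roe$ if $\liminf_{R\to\infty}N_R\,q_R(b)=0$.
\end{cor}

\begin{proof}
Put each point of $X$ in $U$ independently with probability $\alpha=1/(N_R+1)$, and let $V=\{y:B(y,R)\cap U=\emptyset\}$. Then $v(y)\ge(1-\alpha)^{N_R}\ge e^{-1}$, so Lemma \ref{lem:average} applies with $S=R$ and $\beta=e^{-1}$. By (a), the kernel $m$ in its proof equals $1$ when $d(x,y)\le R$. Hence $b'=b^{(R)}$.
\end{proof}

\subsection{A question}
The constant $12$ was chosen for ease of proof.

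\begin{question}
For a given $p\in(1,\infty)$, what is the smallest constant that can replace $12$ in Corollary \ref{cor:dist}?
\end{question}

\end{document}
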